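\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,bm}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bt}{\bm\theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Progressive Depth Training Can Beat Every Fixed Depth:\\
An Exponential Separation at Equal Expressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identity-paired progressive depth training (IP-PDT) grows a variational quantum circuit by appending rotation layers after a single CNOT ring. Hadjidimoulas, Patel and Kyrillidis proved that the reachable set of this circuit saturates at depth two. They observed numerically that growing the circuit can still outperform training it from scratch, and called the effect \emph{trainability beyond expressibility}. We prove that the effect occurs and can be exponentially large. On an explicit family of $n$-qubit nearest-neighbour Ising chains, IP-PDT from a uniformly random first layer, with plain gradient descent and a constant step size, reaches energy error $O(n/T^2)$ with high probability once it takes $T\ge Cn$ steps per stage. On the same Hamiltonians, gradient descent from uniformly random angles at \emph{any} fixed depth $D$, with steps up to a constant multiple of $1/D$, has energy error at least $cn$ throughout its first $e^{cn}$ iterations, with probability $1-e^{-cn}$. The constant $c$ does not depend on $D$, and every depth $D\ge2$ represents a ground state exactly. The upper bound covers joint training of old and new layers and assumes nothing about the landscape. We also extend saturation from reachable states to local minima: for every Hamiltonian, the locally optimal states are the same at all depths $D\ge3$.
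\end{abstract}

\section{Introduction}\label{sec:intro}

A variational quantum eigensolver minimizes the energy $E(\bt)=\langle\psi(\bt)|H|\psi(\bt)\rangle$ over the angles of a circuit. It can fail because no choice of angles prepares a good state, or because the optimizer does not find a choice that does. Growing the circuit during training is a common response to the second problem~\cite{skolik}. Its effect is usually hard to isolate, since each new layer also changes which states can be prepared.

Hadjidimoulas, Patel and Kyrillidis~\cite{hpk} gave a setting in which the two problems separate. Their method, IP-PDT, produces a circuit with one CNOT ring and $D$ layers of single-qubit rotations. Their Reachable Set Saturation Theorem says that the set $\cM_D$ of reachable states equals $\cM_2$ for all $D\ge2$. Any advantage of the schedule $1\to3\to5$ over direct training at depth five is therefore an effect of optimization. Their evidence for such an advantage is numerical, on at most sixteen qubits. Their convergence theorem is local, freezes the new layers, and assumes strong convexity. It gives no lower bound for direct training.

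\medskip\noindent\textbf{Our approach.}
We follow both training protocols from random initialization on an Ising chain with weak and strong bonds and slightly tilted axes. The CNOT ring maps spins to domain walls, as in Kramers--Wannier duality. At depth one, each domain wall can thus be removed by rotating a single input qubit, and the landscape has no traps. The appended layers then correct the tilt, which depth one cannot do.

If the layers after the ring are random from the start, some segments of the chain settle in the conjugate basis. There the ring no longer removes domain walls. The strong bonds lock the spins of each such segment, with a sign chosen at random. We show that a linear number of these segments persist for exponentially many steps. Our contributions are the following.

\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item \textit{An exponential separation:} IP-PDT reaches any fixed accuracy in $O(n)$ steps, while training at any fixed depth has extensive error for $e^{\Omega(n)}$ steps (Theorem~\ref{thm:main}). This is the comparison that~\cite{hpk} makes experimentally.
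\item \textit{Saturation of local minima:} For every Hamiltonian, the set of locally optimal states is independent of $D\ge3$ (Theorem~\ref{thm:landscape}).
\item \textit{Convergence of joint training:} For our chains, we prove convergence when all layers are trained together, a case left open in~\cite{hpk}. The stage may start at energy error $\Theta(n)$ (Theorem~\ref{thm:joint}).
\end{enumerate}

\noindent\textbf{Related work.}
Three lines of work are closest to ours.

\textit{Progressive training and warm starts.}
Layerwise training~\cite{skolik} and identity-block initialization~\cite{grant} were proposed as remedies for vanishing gradients. Campos et al.~\cite{campos} showed that layerwise training can fail. Warm starts along a path of Hamiltonians have convergence or gradient guarantees under hypotheses on the path~\cite{zunkovic,puig}. For classical networks, Abbe et al.~\cite{abbe} proved an advantage for a curriculum on the training data. We know of no earlier proof that growing a quantum circuit gives a superpolynomial advantage on a local Hamiltonian with the reachable set held fixed.

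\textit{Traps and convergence in variational circuits.}
Shallow circuits can have exponentially many poor local minima~\cite{huang}. Under a local scrambling hypothesis, almost all of their local minima are poor~\cite{anschuetz}. Training is NP-hard in the worst case~\cite{bittel}, even locally~\cite{koh}. These results concern the landscape or the complexity of the problem, while our lower bound controls the trajectory of gradient descent on explicit instances. On the positive side, You et al.~\cite{you} prove convergence when the number of parameters is polynomial in an effective Hilbert-space dimension. Qin~\cite{qin} proves it on the full unitary group, from within half a spectral gap of the optimum. Our upper bound uses $O(n)$ parameters and a uniformly random start.

\textit{Nonconvex optimization.}
Randomly initialized gradient descent avoids strict saddles almost surely~\cite{lee}. For a quantitative version we combine the trajectory-length argument of Absil et al.~\cite{absil} with a two-point argument in the style of Jin et al.~\cite{jin}. In our lower bound, waiting times grow geometrically along the chain. Du et al.~\cite{du} used this mechanism for a specially constructed sequence of saddles. That open parametrizations preserve local minima is a principle studied by Levin et al.~\cite{levin}.

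\medskip\noindent\textbf{Paper organization.}
Section~\ref{sec:prelim} defines the circuit and gives two lemmas on Euler angles. Section~\ref{sec:model} introduces the Hamiltonians and protocols. Section~\ref{sec:theory} proves the results, and Section~\ref{sec:conclusion} discusses their limits. Three technical proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{The single-entangler circuit.}
We use the circuit of~\cite{hpk}. For a Pauli matrix $P$ put $R_P(\theta)=e^{-i\theta P/2}$, and define
\[
R(\alpha,\beta,\gamma)=R_Y(\alpha)R_Z(\beta)R_X(\gamma),\qquad
U=\CNOT_{n\to1}\CNOT_{n-1\to n}\cdots\CNOT_{1\to2}.
\]
At depth $D$, qubit $k$ has angle triples $\bt_k^{(0)},\dots,\bt_k^{(D-1)}$, and
\begin{equation}\label{eq:circuit}
|\psi_D(\bt)\rangle=\Bigl(\bigotimes_kV_k\Bigr)\,U\,\Bigl(\bigotimes_kR(\bt_k^{(0)})\Bigr)|0^n\rangle,
\qquad V_k=W_{D-1,k}\cdots W_{1,k}.
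\end{equation}
Here $W_{\ell,k}$ is $R(\bt_k^{(\ell)})^\dagger$ for odd $\ell$ and $R(\bt_k^{(\ell)})$ for even $\ell$. We call the angles of layer $0$ the \emph{input angles} and the others the \emph{output angles}. The energy $E_D$ is a function on $\bbT^{3nD}$, where $\bbT=\bbR/2\pi\mathbb Z$. The ground energy of $H$ is $\lambda_1$.

\medskip\noindent\textbf{Notation conventions.}
We write $|\cdot|$ for the Euclidean norm in fixed dimension. For a list $u=(u_k)$ of vectors, $\|u\|^2=\sum_k|u_k|^2$ and $\|u\|_\infty=\max_k|u_k|$. A \emph{second-order critical point} has zero gradient and positive semidefinite Hessian. A superscript $+$ denotes a value after one gradient step. The positive constants $c,C$ may change from line to line and never depend on $n$.

\medskip\noindent\textbf{Moving axes.}
Let a unit vector $w\in\bbR^3$ be obtained from a fixed one by a product of rotations about coordinate axes. Its derivative in the $j$th angle is $\omega_j\times w$, where the unit vector $\omega_j$ is that rotation's axis, transported by the factors to its left. All first and second partial derivatives of $w$ have norm at most one. For the three factors of $R$ or $R^\dagger$ we have $\omega_1\cdot\omega_2=\omega_2\cdot\omega_3=0$ and $\omega_1\cdot\omega_3=\pm\sin\beta$. Their Gram matrix has eigenvalues $1$ and $1\pm\sin\beta$, so
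\begin{equation}\label{eq:gram}
(1-|\sin\beta|)\,I\preceq\sum_{j=1}^3\omega_j\omega_j^{\mathsf T}\preceq2I.
\end{equation}

\noindent\textbf{Input vectors.}
The Bloch vector $s=(x,y,z)$ of $R(\alpha,\beta,\gamma)|0\rangle$ is
\begin{equation}\label{eq:bloch}
s=\bigl(\cos\alpha\sin\beta\sin\gamma+\sin\alpha\cos\gamma,\ \ -\cos\beta\sin\gamma,\ \ \cos\alpha\cos\gamma-\sin\alpha\sin\beta\sin\gamma\bigr).
\end{equation}
In particular $\partial_\alpha s=(z,0,-x)$. We write $s_k=(x_k,y_k,z_k)$ for the input vector of qubit $k$, and $u_k=(x_k,y_k)$. The parametrization~\eqref{eq:bloch} has singular points, which the next lemma controls.

\begin{lemma}[Input angles]\label{lem:input}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item The map $s:\bbT^3\to S^2$ is a submersion except where $\cos\beta=\sin\gamma=0$. At those points, varying $\beta$ does not change $s$.
\item If $B\in\bbR^3$ is nonzero, every second-order critical point of $-B\cdot s$ on $\bbT^3$ has $s=B/|B|$.
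\item Let $F$ be a smooth function of $u=(u_1,\dots,u_m)$. Consider a point where all $z_k>0$, $\|u\|_\infty\le\frac12$, $0\le F\le C\|u\|^2$ and $u\cdot\nabla_uF\ge c\|u\|^2$. There the gradient in the input angles satisfies
\[
\|\nabla_{\bt}F\|^2\ge c'F^{3/2}/\sqrt m,
\]
where $c'>0$ depends only on $c$ and $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part (a).} If $\cos\beta\ne0$, the axes span $\bbR^3$ by~\eqref{eq:gram}. If $\cos\beta=0$, then $y=0$, so $\partial_\alpha s$ is a unit vector orthogonal to $\hat y$. Also $\partial_\beta y=\sin\beta\sin\gamma$, which is nonzero unless $\sin\gamma=0$. When $\sin\gamma=0$, formula~\eqref{eq:bloch} does not involve $\beta$.

\textit{Part (b).} At a regular point, criticality gives $s=\pm B/|B|$. The minus sign is a nondegenerate maximum on the sphere and is excluded. At a singular point, $s,\hat y,\partial_\alpha s$ are orthonormal, so criticality gives $B=b_1s+b_2\hat y$. There $\partial_\beta^2s=0$ and $\partial_\beta\partial_\gamma s=\pm\hat y$, so semidefiniteness forces $b_2=0$. Finally $\partial_\alpha^2s=-s$ forces $b_1\ge0$.

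\textit{Part (c).} For each qubit we find a direction $\xi=(\xi_\alpha,\xi_\beta,\xi_\gamma)$ along which the derivative of $(x,y)$ is $(x,y)$. Since $y=-\cos\beta\sin\gamma$, one of $|\sin\gamma|$ and $|\cos\beta|$ is at most $|y|^{1/2}$. Take $(\xi_\beta,\xi_\gamma)=(0,\tan\gamma)$ in the first case and $(-\cot\beta,0)$ in the second. The derivative of $y$ is then $y$. Since $\partial_\alpha y=0$ and $\partial_\alpha x=z\ge\frac12$, we can choose $\xi_\alpha$ to make the derivative of $x$ equal to $x$. This gives $|\xi_k|\le C_1|u_k|^{1/2}$ with $C_1$ absolute, and hence $\|\xi\|^2\le C_1^2\sqrt m\,\|u\|$. Now use $\|\nabla_{\bt}F\|\,\|\xi\|\ge u\cdot\nabla_uF\ge c\|u\|^2$.
\end{proof}

We will combine part (c) with the implication
\begin{equation}\label{eq:recursion}
0\le F_{j+1}\le F_j-\kappa F_j^{3/2}\ \ (j<t)\quad\Longrightarrow\quad F_t\le\bigl(F_0^{-1/2}+\kappa t/2\bigr)^{-2}.
\end{equation}
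It holds because $(1-x)^{-1/2}\ge1+x/2$ gives $F_{j+1}^{-1/2}\ge F_j^{-1/2}+\kappa/2$.

\begin{lemma}[One gradient step]\label{lem:step}
Let $w$ be obtained from a fixed unit vector by $L$ rotation triples, and put $b=\sum_{\ell=1}^L(1-|\sin\beta_\ell|)$. Let $q$ be the projection of $w$ onto a fixed plane, with $|q|\le\frac12$. Suppose that the objective depends on these angles only through $w$, and that its gradient in the local coordinate $q$ is $f=\kappa q+g$, with $0\le2\eta\kappa L\le1$. Then a gradient step of size $\eta$ moves each angle by at most $\eta|f|$, and
\begin{equation}\label{eq:step}
|q^+|\le\bigl(1-\tfrac34\eta\kappa b\bigr)|q|+2\eta L|g|+5(\eta L|f|)^2.
\end{equation}
\end{lemma}

\begin{proof}
Angle $j$ changes by $-\eta f\cdot\partial_jq$. By Taylor's theorem, $q^+$ is within $\frac12(3L\eta|f|)^2$ of $q-\eta Gf$, where $G=\sum_j\partial_jq\,\partial_jq^{\mathsf T}$. For a unit vector $e$ in the plane,
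\[
e^{\mathsf T}Ge=\sum_j\bigl(\omega_j\cdot(w\times e)\bigr)^2,\qquad|w\times e|^2=1-(q\cdot e)^2\in[\tfrac34,1].
\]
Thus $\frac34bI\preceq G\preceq2LI$ by~\eqref{eq:gram}, and~\eqref{eq:step} follows.
\end{proof}

\section{Tilted Chains and Training Protocols}\label{sec:model}

\subsection{The Hamiltonians}

Let $n\ge4$ be even, and fix $\Lambda>1$ and a tilt $\tau\in(0,\pi/2)$. Define
\begin{equation}\label{eq:H}
H=-hM_2-\sum_{k=2}^{n-1}J_kM_kM_{k+1},\qquad
M_k=\begin{cases}Z_k,&k\text{ even},\\ \cos\tau\,Z_k+\sin\tau\,Y_k,&k\text{ odd},\end{cases}
\end{equation}
where $h\in\{\pm1\}$ and $J_k\in\{\pm1,\pm\Lambda\}$. We call the term with coefficient $J_k$ \emph{bond $k$}. Qubit $1$ is part of the circuit, and $H$ acts trivially on it.

The $M_k$ commute and square to the identity, and all terms can be minimized at once. Hence $\lambda_1=-1-\sum_k|J_k|$, and the gap above the ground space is $2$. There is a product ground state. Since $U|0^n\rangle=|0^n\rangle$, it is reachable at every depth $D\ge2$.

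\begin{definition}[Window]\label{def:window}
A \emph{window} is an index $p$ with $4\le p\le n-5$ and
\[
(|J_{p-2}|,\dots,|J_{p+3}|)=(1,1,\Lambda,\Lambda,1,1).
\]
\end{definition}

Distinct windows differ by at least four. The periodic chain in which $|J_k|=\Lambda$ exactly for $k\equiv0,1\pmod4$ has $n/4-O(1)$ windows. A chain with independent uniform couplings has at least $n/500$ windows with probability $1-e^{-\Omega(n)}$, because each of about $n/6$ disjoint groups of six bonds matches the pattern with probability $1/64$.

\subsection{The energy in Bloch coordinates}

Define the \emph{axis} $a_k=(a_k^x,a_k^y,a_k^z)\in S^2$ by $V_k^\dagger M_kV_k=a_k^xX_k+a_k^yY_k+a_k^zZ_k$, and put $\zeta_k=z_1\cdots z_{k-1}$. The energy depends on the angles only through the input vectors and the axes.

The ring sends a basis string $(i_k)$ to the string $(o_k)$ with $o_k=i_1\oplus\dots\oplus i_k$ for $k\ge2$ and $o_1=i_1\oplus o_n$. Consequently
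\begin{equation}\label{eq:conj}
\begin{gathered}
U^\dagger Z_kU=Z_1\cdots Z_k\quad(k\ge2),\\
U^\dagger X_kU=X_kX_{k+1}\quad(k<n),\qquad U^\dagger X_nU=X_1X_2X_n.
\end{gathered}
\end{equation}

\begin{lemma}[Correlations]\label{lem:corr}
For $2\le k\le n-2$, the state~\eqref{eq:circuit} satisfies
\begin{equation}\label{eq:one}
\langle M_k\rangle=a_k^xx_kx_{k+1}+\zeta_k(a_k^yy_kx_{k+1}+a_k^zz_k)
\end{equation}
and $\langle M_kM_{k+1}\rangle=a_k^{\mathsf T}\Gamma_ka_{k+1}$, where
\begin{equation}\label{eq:Gamma}
\Gamma_k=\begin{pmatrix}
x_kx_{k+2}&\zeta_ky_kz_{k+1}x_{k+2}&-\zeta_ky_ky_{k+1}\\
\zeta_ky_kx_{k+2}&-x_kz_{k+1}x_{k+2}&x_ky_{k+1}\\
\zeta_kz_kx_{k+1}x_{k+2}&y_{k+1}x_{k+2}&z_{k+1}
\end{pmatrix}.
\end{equation}
The last column is also correct for $k=n-1$.
\end{lemma}

\begin{proof}
From $Y=iXZ$ and~\eqref{eq:conj} we get $U^\dagger Y_kU=Z_1\cdots Z_{k-1}Y_kX_{k+1}$ for $2\le k<n$. Multiply the conjugated Pauli operators of sites $k$ and $k+1$, and take expectations in the input product state.
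\end{proof}

\medskip\noindent\textbf{Removing the signs.}
Conjugation by $X_k$ negates $M_k$. Hence $H=PH_+P$ for a product $P$ of $X$ operators, where $H_+$ has coefficients $1$ and $|J_k|$. By~\eqref{eq:conj}, $U^\dagger PU$ is again a product of $X$ operators. Moreover,
\[
XR(\alpha,\beta,\gamma)X=R(-\alpha,-\beta,\gamma),\qquad XR(\alpha,\beta,\gamma)=iR(-\alpha,-\beta,\gamma+\pi).
\]
Applying the first identity to output triples and the second to input triples gives an isometry of the angles that turns the energy of $H$ into that of $H_+$. It commutes with gradient descent. It preserves the uniform distribution and, on output angles, centred isotropic Gaussians. In all proofs we may therefore assume $h=1$ and $J_k\in\{1,\Lambda\}$. The choice $P=X_1$ gives a symmetry of the energy that negates $z_1$ and $z_2$. We call it the \emph{boundary symmetry}.

\subsection{Training protocols}

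Both protocols use exact gradient descent on all angles currently in the circuit.

\medskip\noindent\textbf{(a) IP-PDT.}
Fix an odd target depth $D_\star\ge3$. Draw the input angles independently and uniformly. Take $T$ steps of size $\eta$ at each of the depths $1,3,\dots,D_\star$. At each expansion, draw the $6n$ new angles independently from $\mathcal N(0,\sigma^2)$, where $\sigma=0$ is allowed. This is the identity-pair initialization of~\cite{hpk} with reference vector zero and jitter $\sigma$.

\medskip\noindent\textbf{(b) Training from scratch.}
Fix a depth $D\ge1$, which may depend on $n$. Draw all $3nD$ angles independently and uniformly. Take steps of any sizes $0\le\eta_t\le1/(4\Lambda D)$, possibly chosen adaptively. The factor $1/D$ reflects that $D-1$ layers move each axis at the same time.

\section{Theoretical Analysis}\label{sec:theory}

Our main result compares the two protocols on the same Hamiltonian. Table~\ref{tab:summary} summarizes it.

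\begin{theorem}[Trainability beyond expressibility]\label{thm:main}
There is an absolute constant $\Lambda_0$ with the following property. Fix $\Lambda\ge\Lambda_0$, $\rho>0$ and an odd $D_\star\ge3$. There are $\tau_0,\eta_0,\sigma_0>0$ such that, for each $\tau\in(0,\tau_0]$ and $\eta\in(0,\eta_0]$, there are $c,C>0$ for which the following holds. Let $n$ be even and sufficiently large, and let $H$ be any chain~\eqref{eq:H} with at least $\rho n$ windows.
\begin{enumerate}[label=(\alph*)]
\item Let $0<\delta\le\frac12$, $T\ge C(n+\log(1/\delta))$ and $\sigma\le\sigma_0/\sqrt{\log(n/\delta)}$. With probability at least $1-\delta$, the output $\hat\bt$ of IP-PDT satisfies
\[
E_{D_\star}(\hat\bt)-\lambda_1\le Cn/T^2.
\]
\item For every $D\ge1$, with probability at least $1-e^{-cn}$, training from scratch satisfies
\[
E_D(\bt_t)-\lambda_1\ge cn\qquad\text{for all }t\le e^{cn}.
\]
\end{enumerate}
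\end{theorem}

\begin{table}[t]
\centering\small
\caption{The guarantees of Theorem~\ref{thm:main}.}\label{tab:summary}
\begin{tabular}{lccc}
\toprule
&\textbf{Scratch, $D=1$}&\textbf{Scratch, $D\ge2$}&\textbf{IP-PDT}\\
\midrule
Reachable set&$\cM_1$&$\cM_2$&$\cM_2$\\
Contains a ground state&No&Yes&Yes\\
Number of steps&Any&Up to $e^{cn}$&$O(n)$\\
Energy error&$\Omega(n)$&$\Omega(n)$&$O(1/n)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Since the gap is $2$, the state in part (a) has weight $1-O(n/T^2)$ in the ground space. By a union bound, $e^{cn/2}$ restarts in part (b) all fail with probability $1-e^{-cn/2}$. We may take $\eta_0\le1/(4\Lambda D_\star)$, so the separation holds when both protocols use the same final circuit and the same step size.
\end{remark}

The analysis addresses four questions.

\emph{(i) Can redundant layers remove traps?} Beyond depth three they cannot, for any Hamiltonian (Section~\ref{sec:landscape}).

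\emph{(ii) What does the first stage achieve?} It removes every domain wall, and it leaves an extensive error due to the tilt (Section~\ref{sec:first}).

\emph{(iii) Does joint training keep this progress?} It does, and it removes the remaining error (Section~\ref{sec:joint}).

\emph{(iv) Why does training from scratch fail?} A positive fraction of the windows lock with random signs, and they can only be released from left to right (Section~\ref{sec:scratch}).

\subsection{Saturation of local minima}\label{sec:landscape}

In this subsection $H$ is arbitrary. Let $\Phi_D:\bbT^{3nD}\to(S^2)^n\times\SO(3)^n$ record the input vectors and the rotations induced by the $V_k$. These data determine the state up to phase, so $E_D=\cE\circ\Phi_D$ for a function $\cE$ that does not depend on $D$.

\begin{theorem}[Saturation of local minima]\label{thm:landscape}
For $D\ge3$, the map $\Phi_D$ is surjective and open. Hence $\bt$ is a local minimizer of $E_D$ if and only if $\Phi_D(\bt)$ is a local minimizer of $\cE$. In particular, the states prepared at local minimizers are the same for all $D\ge3$.
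\end{theorem}

\begin{proof}
One triple of Euler angles covers $\SO(3)$, which gives surjectivity as in~\cite{hpk}. For openness we treat each factor of $\Phi_D$ separately. It suffices to find, arbitrarily near each point, a regular point with the same image. For a singular input triple, vary $\beta$ and use Lemma~\ref{lem:input}(a).

For $V_k$, merge the two adjacent $X$ rotations in $W_{2,k}W_{1,k}$. The product then contains successive rotations about $Y,Z,X,Z$. Their moving axes $\omega_1,\dots,\omega_4$ satisfy $\omega_j\perp\omega_{j+1}$. If they do not span $\bbR^3$, then $\omega_3=\pm\omega_1$ and $\omega_4=\pm\omega_2$. Increase the first angle by $t$, and change the third by the amount $\mp t$ that cancels it. This preserves $V_k$, $\omega_1$ and $\omega_4$, and rotates $\omega_2$ about $\omega_1$ by $t$. For small $t\ne0$ the axes span $\bbR^3$.

Finally, local minimizers pull back under a continuous map and push forward under an open one.
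\end{proof}

\begin{remark}[Strong convexity is unavailable]
By Lemma~\ref{lem:input}(a), every $\bt$ lies on a regular curve along which $E_D$ is constant. No critical point of $E_D$ therefore has a positive definite Hessian. The nondegeneracy and strong convexity hypotheses of the continuation and basin theorems in~\cite{hpk} thus fail in the full set of angles. We use Lemma~\ref{lem:input}(c) in their place.
\end{remark}

\subsection{Global convergence of the first stage}\label{sec:first}

We need a bound on the time that gradient descent spends near saddles in fixed dimension. It is proved in Appendix~\ref{app:saddle}.

\begin{lemma}[Escape time]\label{lem:saddle}
Let $f$ be real analytic on $\bbT^m$, and let $\eta>0$ satisfy $\eta\|\nabla^2f\|\le\frac12$ everywhere. Suppose that every second-order critical point of $f$ is a global minimizer. For each $\varepsilon_0>0$ there is $C=C(f,\eta,\varepsilon_0)$ such that, for all $\delta\in(0,1)$, gradient descent from a uniform point has $f\le\min f+\varepsilon_0$ after $C\log(2/\delta)$ steps with probability at least $1-\delta$.
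\end{lemma}

\begin{proposition}[First stage]\label{prop:first}
Let $\Lambda\tan\tau<1$, and let $\eta$ be sufficiently small in terms of $\Lambda$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\min E_1-\lambda_1\ge(n-2)(1-\cos\tau)$.
\item There is $C=C(\Lambda,\tau,\eta)$ such that the following holds for $0<\delta\le\frac12$ and $T\ge C\log(n/\delta)$. With probability at least $1-\delta/2$, after $T$ steps and up to the boundary symmetry, all $z_k>0$ and $\|u\|^2\le Cn/T^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
At depth one, $a_k=\hat z$ for even $k$ and $a_k=(0,\sin\tau,\cos\tau)$ for odd $k$. Lemma~\ref{lem:corr} gives $E_1=\sum_{k\text{ odd}}f_k(s_k,s_{k+1})$, where $f_1=-z_1z_2$ and, for $k\ge3$,
\[
f_k=-\cos\tau\,(J_{k-1}z_k+J_kz_{k+1})-\sin\tau\,(J_{k-1}y_kx_{k+1}+J_kx_ky_{k+1}).
\]
Gradient descent thus splits into $n/2$ problems on $\bbT^6$, of at most five types.

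\emph{Second-order critical points.} For $k\ge3$, the function $f_k$ is affine in each of its two vectors. The vectors $B$ of Lemma~\ref{lem:input}(b) are
\[
(J_ky_{k+1}\sin\tau,\ J_{k-1}x_{k+1}\sin\tau,\ J_{k-1}\cos\tau)
\quad\text{and}\quad
(J_{k-1}y_k\sin\tau,\ J_kx_k\sin\tau,\ J_k\cos\tau).
\]
At a second-order critical point, that lemma gives $z_k,z_{k+1}>0$, together with $|u_k|\le\Lambda\tan\tau\,|u_{k+1}|$ and $|u_{k+1}|\le\Lambda\tan\tau\,|u_k|$. Hence $s_k=s_{k+1}=\hat z$. A global minimizer is second-order critical, so these points are exactly the global minimizers.

For $f_1$, if either $z_1$ or $z_2$ is nonzero, the same lemma gives $z_1=z_2=\pm1$. Suppose both vanish. By Lemma~\ref{lem:input}(a) and $\partial_\alpha z=-x$, each has nonzero gradient in its angles. The Hessian then has zero diagonal blocks and a nonzero off-diagonal block, so it is indefinite.

Thus $\min E_1=-1-\cos\tau\sum_kJ_k$, which proves (a).

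\emph{Rate.} Near a minimizer, after the boundary symmetry if necessary, $f_k-\min f_k$ is a smooth function of $(u_k,u_{k+1})$. Its quadratic part is positive definite, because the cross term is at most $\Lambda\sin\tau\,|u_k||u_{k+1}|$. So Lemma~\ref{lem:input}(c) applies with $m=2$ on a small sublevel set $\{f_k\le\min f_k+\varepsilon_0\}$. Apply Lemma~\ref{lem:saddle} with failure probability $\delta/n$ to each pair. With probability $1-\delta/2$, all pairs enter their sublevel sets within $t_0=C\log(n/\delta)$ steps. From then on,
\[
f_k^+\le f_k-\tfrac\eta2|\nabla f_k|^2\le f_k-c\eta(f_k-\min f_k)^{3/2}.
\]
For $T\ge2t_0$, \eqref{eq:recursion} gives $|u_k|^2+|u_{k+1}|^2\le C/T^2$. Summing over the pairs proves (b).
\end{proof}

\subsection{Joint training after an expansion}\label{sec:joint}

After the first expansion the energy error is of order $n$. Monotonicity of the energy alone therefore allows domain walls to reappear. We exclude this by tracking the part of the energy due to the input vectors separately. In the next lemma and theorem, constants depend only on $\Lambda$ and $D_\star$.

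Put $v_k=(a_k^x,a_k^y)$ for $k\ge2$. Let $\Omega(d)$ be the region where all $z_k,a_k^z>0$, $\|u\|\le d$ and $\|v\|_\infty\le d$. There the energy is a function $E(u,v)$, and we define
\begin{equation}\label{eq:F}
F(u,v)=E(u,v)-E(0,v),\qquad\text{where}\quad E(0,v)=-a_2^z-\sum_kJ_ka_k^za_{k+1}^z.
\end{equation}

\begin{lemma}[Expansion near the ground state]\label{lem:ground}
There is $d_0\in(0,\frac14]$ such that, on $\Omega(d_0)$,
\begin{gather*}
\tfrac14\|u\|^2\le F\le C\|u\|^2,\qquad u\cdot\nabla_uF\ge\tfrac12\|u\|^2,\\
\|\nabla_uF\|\le C\|u\|,\qquad\|\nabla_u^2F\|\le C,\qquad\sum_k|\nabla_{v_k}F|\le C\|u\|^2.
\end{gather*}
\end{lemma}

The proof is in Appendix~\ref{app:ground}.

\begin{theorem}[Joint convergence]\label{thm:joint}
There are $\varepsilon\in(0,\frac14]$, $\eta_0\in(0,1]$ and $C>0$ with the following property. Let $3\le D\le D_\star$ and $\eta\le\eta_0$. Suppose that a stage starts in $\Omega(\varepsilon)$ with $\|u\|^2\le\varepsilon^3/n$, and with $|\beta|\le\varepsilon$ for every triple in the last layer. Then gradient descent on all angles stays in $\Omega(d_0)$, and after $t$ steps
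\[
E_D-\lambda_1\le C(\|u\|^2+\|v\|^2),\qquad\|u\|^2+\|v\|^2\le\frac{Cn}{(1+\eta t)^2}.
\]
\end{theorem}

\begin{proof}
Call an iterate \emph{good} if it lies in $\Omega(d_0/2)$ and every triple in the last layer has $|\beta|\le1$.

\emph{Step 1: One step from a good iterate.}
By~\eqref{eq:F}, $\nabla_{v_k}E=\kappa_kv_k+\nabla_{v_k}F$ with a scalar $\kappa_k\in[\frac12,C]$. So each output angle moves by at most $C\eta(\|v\|_\infty+F)$. The input angles move by at most $C\eta\|u\|$ in Euclidean norm. For small $\eta_0$, the whole step stays in $\Omega(d_0)$.

Apply Lemma~\ref{lem:step} to each axis, with $b\ge1-\sin1$. For small $\eta_0$ the last term of~\eqref{eq:step} is absorbed by the others, giving $|v_k^+|\le(1-c\eta)|v_k|+C\eta|\nabla_{v_k}F|$. By Lemma~\ref{lem:ground},
\begin{equation}\label{eq:v}
\|v^+\|_\infty\le(1-c\eta)\|v\|_\infty+C\eta F,\qquad\|v^+\|\le(1-c\eta)\|v\|+C\eta F.
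\end{equation}

The input angles take a gradient step on $F(\cdot,v)$. The Hessian of this function in the input angles has norm at most $C$, by Lemma~\ref{lem:ground} and because each $u_k$ depends only on its own triple. The descent lemma and Lemma~\ref{lem:input}(c) give $F(u^+,v)\le F-c\eta F^{3/2}/\sqrt n$. Replacing $v$ by $v^+$ adds at most $C\|u^+\|^2\|v^+-v\|_\infty$. Therefore
\begin{equation}\label{eq:Fstep}
F^+\le\bigl(1+C\eta(\|v\|_\infty+F)\bigr)\Bigl(F-\frac{c\eta}{\sqrt n}F^{3/2}\Bigr).
\end{equation}

\emph{Step 2: All iterates are good.}
Write $F_j$ and $v^{(j)}$ for the values at time $j$. Let $\Pi_t$ be the product of the first factors in~\eqref{eq:Fstep} over the times $j<t$. We show by induction that iterate $t$ is good and $\Pi_t\le2$. Suppose that this holds up to time $t$. As $\Pi_j\ge1$, the sequence $F_j/\Pi_j$ satisfies the recursion~\eqref{eq:recursion}, so
\begin{equation}\label{eq:Frate}
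F_j\le2\bigl(F_0^{-1/2}+c\eta j/\sqrt n\bigr)^{-2}\qquad(j\le t).
\end{equation}
Since $F_0\le C\varepsilon^3/n$, we get $\eta\sum_{j\le t}F_j\le C(F_0+\sqrt{nF_0})\le C\varepsilon$. Summing the first inequality in~\eqref{eq:v} then gives
\[
\|v^{(t+1)}\|_\infty+\eta\sum_{j\le t}\bigl(\|v^{(j)}\|_\infty+F_j\bigr)\le C\varepsilon.
\]
Thus $\Pi_{t+1}\le e^{C\varepsilon}$ and $F_{t+1}\le\Pi_{t+1}F_0$, and each output angle has moved by at most $C\varepsilon$ in total. For small $\varepsilon$ this completes the induction.

\emph{Step 3: The rate.}
By~\eqref{eq:Frate}, $F_t\le F_t^{1/2}\le C\sqrt n/(1+\eta t)$ for all $t$, which bounds $\|u\|$. Iterate the second inequality in~\eqref{eq:v}, and use $1+\eta t\le(1+\eta j)(1+\eta(t-j))$:
\[
\|v^{(t)}\|\le\sqrt n\,e^{-c\eta t}+C\eta\sum_{j<t}(1-c\eta)^{t-1-j}\frac{\sqrt n}{1+\eta j}\le\frac{C\sqrt n}{1+\eta t}.
\]
Finally $E_D-\lambda_1=F+E(0,v)-\lambda_1\le C(\|u\|^2+\|v\|^2)$.
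\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $\varepsilon$ from Theorem~\ref{thm:joint}. Choose $\tau_0\le\varepsilon/2$ with $\Lambda\tan\tau_0<1$, and choose $\eta_0$ small enough for that theorem and Proposition~\ref{prop:first}. For small $\sigma_0$, the Gaussian tail bound shows that all $3n(D_\star-1)$ appended angles start with absolute value at most $\varepsilon/12$, with probability $1-\delta/2$. On this event, an expansion moves each axis by at most $\varepsilon/2$ and leaves the input vectors fixed.

Take the constant in the lower bound on $T$ sufficiently large. By Proposition~\ref{prop:first}, with probability $1-\delta/2$ and up to the boundary symmetry, the first stage ends with all $z_k,a_k^z>0$ and
\[
\|u\|^2\le\varepsilon^3/n,\qquad\|v\|_\infty\le\varepsilon/2.
\]
So Theorem~\ref{thm:joint} applies to the next stage. Its conclusion at time $T$ implies these same conditions, so it applies to every later stage. The last stage gives the stated bound.
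\end{proof}

\subsection{Exponential trapping from scratch}\label{sec:scratch}

Throughout this subsection $D\ge2$, and constants are absolute until the final proof.

A window $p$ has seven vectors: the inputs $s_p,\dots,s_{p+3}$ and the axes $a_p,a_{p+1},a_{p+2}$. Distinct windows have disjoint sets of vectors. For each vector, let $q$ be its projection onto the $yz$-plane, and let $L$ and $b$ be as in Lemma~\ref{lem:step}. Thus $L=1$ for an input and $L=D-1$ for an axis.

\begin{definition}[Pinned window]
A window is \emph{pinned with sign $\chi\in\{\pm1\}$} if its inputs have $x_j>0$ and its axes have $\chi a_j^x>0$. Its \emph{deviation} is
\[
N=\max\Bigl\{\max_{\text{inputs}}|q|,\ \ \tfrac1{128}\max_{\text{axes}}|q|\Bigr\}.
\]
\end{definition}

By~\eqref{eq:one}, a window with small deviation has $\chi\langle M_p\rangle\ge\frac12$. The next lemma, proved in Appendix~\ref{app:pin}, holds for all values of the angles outside the window.

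\begin{lemma}[Forces in a window]\label{lem:force}
There is an absolute $C_0$ such that, if window $p$ is pinned with $N\le1/256$, each of its vectors has $\nabla_qE=\kappa q+g$ with $\kappa\in\{\Lambda,2\Lambda\}$ and
\[
|g|\le C_0(1+\Lambda N)N+\begin{cases}\Lambda N&\text{for an axis},\\128\Lambda|\zeta_p|N&\text{for an input}.\end{cases}
\]
\end{lemma}

\begin{lemma}[One step in a window]\label{lem:pinstep}
There are absolute $\Lambda_0$ and $\nu_1>0$ with the following property. Let $\Lambda\ge\Lambda_0$ and $\Delta=\eta\Lambda\le1/(4D)$. Suppose that window $p$ is pinned with $N\le\nu_1$, and that each of its vectors has $b\ge L/12$. Then a step of size $\eta$ keeps it pinned with the same sign and moves each of its angles by at most $300\Delta N$. Moreover,
\[
N^+\le e^{256\Delta}N,\qquad\text{and}\qquad N^+\le e^{-\Delta/32}N\quad\text{if }|\zeta_p|\le2^{-14}.
\]
\end{lemma}

\begin{proof}
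Choose $\Lambda_0$ and $\nu_1$ so that $2C_0(1/\Lambda_0+\nu_1)+5\cdot300^2\nu_1\le1/64$. Lemma~\ref{lem:force} gives $|\nabla_qE|\le300\Lambda N$, which bounds the motion of the angles. Each vector moves by at most $900L\Delta N\le225\nu_1$, so it stays in its hemisphere.

Apply~\eqref{eq:step}. Its last term and the contribution of $C_0(1+\Lambda N)N$ sum to at most $\Delta LN/64$. For an axis this gives
\[
|q^+|\le\bigl(1-\tfrac{\Delta L}{16}\bigr)128N+2\Delta LN+\tfrac{\Delta L}{64}N\le128N\bigl(1-\tfrac\Delta{32}\bigr).
\]
For an input it gives
\[
|q^+|\le N\bigl(1-\tfrac\Delta{16}+256\Delta|\zeta_p|+\tfrac\Delta{64}\bigr).
\]
Both claims follow.
\end{proof}

A pinned window contributes a small factor to $\zeta_p$ for every window $p$ on its right. While it persists, those windows contract exponentially. Once it is released, the next window needs a proportionally long time to undo this contraction. We now quantify the resulting delay.

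Fix an absolute $\nu_0>0$ such that $3\nu_0\le\min\{\nu_1,2^{-14}\}$, $60000\,\nu_0\le1/12$, and deviation at most $3\nu_0$ implies $\chi\langle M_p\rangle\ge\frac12$. Call a window \emph{seeded} if at time zero it is pinned with $N\le\nu_0$ and each of its vectors has $b\ge L/6$. Put
\[
\Delta_t=\Lambda\eta_t,\qquad r_t=\sum_{j<t}\Delta_j,\qquad c_1=\frac1{64\cdot257},\qquad r^{(i)}=\frac{(1+c_1)^{i-1}}{257}.
\]

\begin{proposition}[Survival times]\label{prop:survive}
Let $\Lambda\ge\Lambda_0$. As long as $r_t\le r^{(i)}$, the $i$th seeded window from the left is pinned with its initial sign, and its deviation satisfies $N_t\le3\nu_0e^{-r_t/64}$.
\end{proposition}

\begin{proof}
We use induction on $i$, and for fixed $i$ induction on $t$. We add to the claim that each angle of the window is within $1/12$ of its initial value. This ensures $b\ge L/12$.

Let $r_t\le r^{(i)}$, and assume the claim at all earlier times. Then Lemma~\ref{lem:pinstep} applies to every earlier step, so the window is pinned with its initial sign at time $t$. Since $\Delta_j\le\frac14$, each angle has moved by at most
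\[
900\nu_0\sum_{j<t}\Delta_je^{-r_j/64}\le900\cdot65\,\nu_0\le\tfrac1{12}.
\]
It remains to bound $N_t$. If $i=1$, then $257r_t\le1$, so $N_t\le\nu_0e^{256r_t}\le3\nu_0e^{-r_t}$.

Let $i>1$. At any time $j$ with $r_j\le r^{(i-1)}$, the previous seeded window contributes to $\zeta_p$ a factor of modulus at most $3\nu_0\le2^{-14}$. The step at such a time is contracting. The sum of $\Delta_j$ over the other times $j<t$ is at most $\max\{r_t-r^{(i-1)},0\}\le c_1r_t$. Hence
\[
N_t\le\nu_0\exp\bigl(-r_t/32+257c_1r_t\bigr)=\nu_0e^{-r_t/64}.\qedhere
\]
\end{proof}

\begin{lemma}[Seeding probability]\label{lem:seed}
There is an absolute $P_0>0$ such that each window is seeded with either prescribed sign with probability at least $P_0$. Distinct windows are independent.
\end{lemma}

\begin{proof}
Each of the seven vectors has the form $O(\alpha,\beta,\gamma)w_0$, where $O$ is the rotation induced by $R$. For an input, $w_0=\hat z$. For an axis, the triple is $\bt_k^{(1)}$, and $w_0$ depends only on the other $L-1$ triples.

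The variable $1-|\sin\beta|$ lies in $[0,1]$ and has mean $1-2/\pi>1/3$. Its sum over those $L-1$ triples is therefore at least $(L-1)/6$ with probability at least $1/5$. Condition on any such values of these triples. A rotation about $\hat x$ brings $w_0$ into the $xz$-plane, and a rotation about $\hat y$ then takes it to either of $\pm\hat x$. So some triple $(\alpha,0,\gamma)$ hits the desired pole exactly. The box of half-width $\nu_0/3$ around it has probability $(\nu_0/3\pi)^3$. On this box the vector is within $\nu_0$ of the pole, and $b\ge L/6$.

Different vectors depend on disjoint sets of angles. We may take $P_0=\bigl((\nu_0/3\pi)^3/5\bigr)^7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $D=1$, use Proposition~\ref{prop:first}(a). Let $D\ge2$, and let $K\ge\rho n$ be the number of windows. Split them into a left half and a right half, and group the right half into disjoint consecutive pairs. By Lemma~\ref{lem:seed} and Hoeffding's inequality, the following hold for large $n$ with probability $1-e^{-cn}$:
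\begin{enumerate}[nosep]
\item at least $P_0K/4$ windows in the left half are seeded;
\item at least $P_0^2K/8$ pairs $p<p'$ in the right half are seeded with signs $+1$ and $-1$, in that order.
\end{enumerate}
Every seeded window in the right half then has index $i>P_0K/4$, so $r^{(i)}\ge e^{cn}$ for some $c=c(\rho)>0$. Since $r_t\le t$, Proposition~\ref{prop:survive} shows that each of these pairs has $\langle M_p\rangle-\langle M_{p'}\rangle\ge1$ for all $t\le e^{cn}$.

On the joint eigenspaces of the $M_k$ one checks that
\[
H-\lambda_1I\succeq\sum_{k=2}^{n-1}(I-M_kM_{k+1}),\qquad\sum_{k=p}^{p'-1}(I-M_kM_{k+1})\succeq M_p-M_{p'}.
\]
Different pairs use disjoint sets of bonds. Hence $E_D(\bt_t)-\lambda_1\ge P_0^2\rho n/8$. None of these constants depends on $D$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The Saturation Theorem of~\cite{hpk} shows that any difference between progressive and direct training at depth $D\ge2$ is due to optimization. We have shown that this difference can be exponential in the number of steps and extensive in the energy, on nearest-neighbour Hamiltonians with bounded couplings. Adding more rotation layers does not close it.

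The results have the following limitations.
\begin{enumerate}[leftmargin=1.5em,nosep]
\item \textbf{A constructed family.} The chains~\eqref{eq:H} have commuting terms and are classically solvable. The theorem separates two training protocols, and it does not say that IP-PDT helps on every Hamiltonian. The constants are not optimized, so the lower bound is asymptotic.
\item \textbf{Exact gradients.} The survival times rely on a window contracting to a very small deviation. We do not claim an exponential lower bound under sampling noise, or for larger steps or other optimizers.
\item \textbf{Initialization.} We use the zero reference vector for new pairs. The separation concerns IP-PDT as a whole. We do not decide whether identity initialization would succeed on these chains without the first stage.
\end{enumerate}

\appendix
\section{Formal Proofs}\label{app:proofs}

\subsection{Escape time from saddles}\label{app:saddle}

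\begin{proof}[Proof of Lemma~\ref{lem:saddle}]
Let $\Psi(\theta)=\theta-\eta\nabla f(\theta)$. Its lift to $\bbR^m$ is the identity minus a periodic $\frac12$-Lipschitz map. So $\Psi$ is a diffeomorphism of $\bbT^m$ with Jacobian determinant at least $2^{-m}$. The law of the iterate $\theta_t$ thus has density at most $2^{mt}$ with respect to the uniform law. We also have
\begin{equation}\label{eq:descent}
f(\Psi\theta)\le f(\theta)-\tfrac\eta2|\nabla f(\theta)|^2,\qquad|\nabla f(\Psi\theta)|\le2|\nabla f(\theta)|.
\end{equation}

We use the \L{}ojasiewicz gradient inequality (see~\cite{absil}): near any point $\theta^*$, an analytic function satisfies $|\nabla f|\ge a|f-f(\theta^*)|^\mu$ for some $a>0$ and $\mu\in(0,1)$. By compactness, for each value $\ell$ there are $a,\mu,\varepsilon$ such that $|\nabla f|\ge a|f-\ell|^\mu$ on the whole band $\{|f-\ell|\le\varepsilon\}$. In particular, $f$ has finitely many critical values. Fix a critical value $\ell>\min f$.

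\emph{Step 1: Trajectories in a thin band are short.}
Put $e_t=f(\theta_t)-\ell$ and $\varphi(e)=\operatorname{sgn}(e)|e|^{1-\mu}$. Suppose that $\theta_t\ne\theta_{t+1}$ both lie in the band, and let $\bar e=\max\{|e_t|,|e_{t+1}|\}>0$. By~\eqref{eq:descent}, $|\nabla f(\theta_t)|\ge\frac a2\bar e^{\,\mu}$, and so
\[
\varphi(e_t)-\varphi(e_{t+1})\ge(1-\mu)\,\bar e^{\,-\mu}(e_t-e_{t+1})\ge\frac{a(1-\mu)}4|\theta_{t+1}-\theta_t|.
\]
A trajectory inside the band therefore has length $O(\varepsilon^{1-\mu})$.

\emph{Step 2: Few points stay near a saddle.}
Let $\theta^*$ be critical at level $\ell$. The symmetric matrix $A=I-\eta\nabla^2f(\theta^*)$ is positive definite and, by hypothesis, has an eigenvalue greater than one. Let $S$ be the span of the eigenvectors with such eigenvalues, and let $1+\kappa$ be the least of them. Choose a small ball around $\theta^*$ on which the Jacobian of $\Psi$ is within $\kappa/4$ of $A$.

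Write the difference of two points of the ball as $d_++d_0$, with $d_+\in S$ and $d_0\perp S$. If $|d_0|\le|d_+|$, the difference of their images has components satisfying
\[
|d_0'|\le(1+\kappa/2)|d_+|\le|d_+'|.
\]
This can be iterated while both points stay in the ball. Hence the points that stay for $t$ steps meet each translate of $S$ in a set of diameter $O((1+\kappa/2)^{-t})$. By Fubini's theorem they have measure at most $Ce^{-ct}$.

\emph{Step 3: Few points stay in the band.}
Choose finitely many of these balls so that the concentric balls of half the radius cover the critical points at level $\ell$. If $\theta$ and $\Psi\theta$ both lie in the band, then $|\nabla f(\theta)|^2\le4\varepsilon/\eta$. For small $\varepsilon$, compactness places $\theta$ in one of the smaller balls. By Step 1, again for small $\varepsilon$, its trajectory stays in the larger ball while it stays in the band. So the points that stay in the band for $t\ge1$ steps have measure at most $Ce^{-ct}$.

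\emph{Step 4: Passing all bands.}
Choose disjoint bands for the $k$ critical values above $\min f$. On the part of $\{f\ge\min f+\varepsilon_0\}$ outside them, the gradient is bounded below. By~\eqref{eq:descent}, a trajectory spends at most a constant number $t_*$ of steps there.

Treat the bands from the top down, starting with $t_0=0$. Suppose that the trajectory is below the first $j-1$ bands at a deterministic time $t_{j-1}$. At time $t_{j-1}+t_*$ it is in or below band $j$, or already has $f\le\min f+\varepsilon_0$. The probability that it is in band $j$ for the next $t$ steps is at most $2^{m(t_{j-1}+t_*)}Ce^{-ct}$. This is at most $\delta/k$ for some $t\le C(t_{j-1}+\log(2/\delta))$. Set $t_j=t_{j-1}+t_*+t$. Since $k$ is a constant, $t_k+t_*=O(\log(2/\delta))$, and a union bound finishes the proof.
\end{proof}

\subsection{Expansion near the ground state}\label{app:ground}

\begin{proof}[Proof of Lemma~\ref{lem:ground}]
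Extend $F$ holomorphically to complex $(u,v)$ with $\|u\|,\|v\|_\infty\le\frac12$, using principal square roots for $z_k$ and $a_k^z$. Since $|z_k|^2\le1+|u_k|^2$, any product of distinct $z_k$ has modulus at most $e^{\|u\|^2/2}\le2$.

Expand each $V_k^\dagger M_kV_k$ in Pauli operators. The terms containing only $Z$ operators contribute
\[
a_2^z(1-z_1z_2)+\sum_kJ_ka_k^za_{k+1}^z(1-z_{k+1})
\]
to $F$. This differs by $O((\|u\|+\|v\|_\infty)\|u\|^2)$ from
\[
Q(u)=\tfrac12(x_1^2+y_1^2+x_2^2+y_2^2)+\tfrac12\sum_{k=2}^{n-1}J_k(x_{k+1}^2+y_{k+1}^2).
\]

Every other term has a component of $v$ as a factor. After conjugation by $U$, it is a Pauli string. By~\eqref{eq:conj}, the set of sites on which this string acts by $X$ or $Y$ is:
\begin{itemize}[nosep]
\item $\{2,3\}$ for the field;
\item $\{k,k+1\}$, $\{k+1,k+2\}$ or $\{k,k+2\}$ for bond $k\le n-2$;
\item $\{n-1,n\}$, $\{1,2,n\}$ or $\{1,2,n-1\}$ for bond $n-1$.
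\end{itemize}
The term is thus bounded by $C\|v\|_\infty|u_i||u_j|$ for two sites $i,j$ in this set. Each site occurs in boundedly many terms. Altogether, on the complex domain,
\begin{equation}\label{eq:complex}
|F-Q|\le C(\|u\|+\|v\|_\infty)\|u\|^2.
\end{equation}

Now take a real point of $\Omega(\frac14)$ and apply Cauchy's estimates on complex lines through it. A circle of radius $\|u\|$ in the $u$ variables gives
\[
\|\nabla_u(F-Q)\|\le C(\|u\|+\|v\|_\infty)\|u\|.
\]
A circle of radius $\frac14$ in the $u$ variables gives $\|\nabla_u^2F\|\le C$. A circle of radius $\frac14$ in the norm $\|\cdot\|_\infty$ on $v$ bounds the dual norm $\sum_k|\nabla_{v_k}F|$ by $C\|u\|^2$. For real $u$ we have $u\cdot\nabla Q=2Q\ge\|u\|^2$. The remaining claims follow from these bounds and~\eqref{eq:complex} when $d_0$ is small.
\end{proof}

\subsection{Forces in a pinned window}\label{app:pin}

\begin{proof}[Proof of Lemma~\ref{lem:force}]
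Fix all vectors outside the window. Call the fourteen $y$- and $z$-components of its vectors the \emph{small variables}. Each is $O(N)$. The $x$-components are $\sqrt{1-|q|^2}$ for inputs and $\chi\sqrt{1-|q|^2}$ for axes. As a function of the small variables, each bond correlation has derivatives up to order three bounded by an absolute constant. The field and the bonds $k\le p-3$ do not depend on the small variables. We treat the other bonds using~\eqref{eq:Gamma}.

\emph{The strong bonds $p$ and $p+1$.}
The $xx$ entries give $a_p^xa_{p+1}^xx_px_{p+2}+a_{p+1}^xa_{p+2}^xx_{p+1}x_{p+3}$. The $yx$ and $zx$ entries of $\Gamma_p$ give $\chi\zeta_p(a_p^yy_p+a_p^zz_p)$ to second order. Every other monomial contains at least three small variables; here we use $\zeta_{p+1}=\zeta_pz_p$. Up to a constant, these bonds contribute
\[
\sum_{\text{vectors}}\tfrac\kappa2|q|^2-\Lambda\chi\zeta_p(a_p^yy_p+a_p^zz_p)
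\]
plus a remainder with gradient $O(\Lambda N^2)$. Here $\kappa=2\Lambda$ for $a_{p+1}$ and $\kappa=\Lambda$ for the other six vectors. The displayed expression gives the term $\kappa q$ and the two cases in the bound on $g$.

\emph{The four weak bonds.}
No monomial of these bonds contains exactly one small variable:
\begin{itemize}[nosep]
\item Bond $p-2$ involves the window only through $x_p$.
\item In bond $p-1$, the first column has no small variable. Every entry of the other columns contains $y_p$ or $z_p$, and is multiplied by $a_p^y$ or $a_p^z$.
\item In bond $p+2$, the factor $\zeta_{p+2}$ contains two small variables, and the $xx$ term contains none. The four remaining entries contain $y_{p+3}$ or $z_{p+3}$, and are multiplied by $a_{p+2}^y$ or $a_{p+2}^z$.
\item In bond $p+3$, small variables occur only in $\zeta_{p+3}$, which contains three.
\end{itemize}
Their gradient thus vanishes when the small variables do. Their couplings equal one, so their gradient is $O(N)$, with a constant independent of $\Lambda$.

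\emph{The bonds $k\ge p+4$.}
These depend on the window only through a term $z_pz_{p+1}z_{p+2}z_{p+3}\,\Sigma$, where $\Sigma$ depends on outside vectors alone. We claim that $|\Sigma|\le45\Lambda$ for every $n$.

By~\eqref{eq:conj}, each of the nine Pauli strings from bond $n-1$ acts on sites $p,\dots,p+3$ as the identity or as $Z^{\otimes4}$. This bond contributes at most $9\Lambda$ to $|\Sigma|$.

For $k\le n-2$, four entries of $\Gamma_k$ contain $\zeta_k$. Each contains an $x$- or $y$-component of two different sites among $k,k+1,k+2$. Since $x_j^2+y_j^2\le2(1-|z_j|)$, each is at most $|\zeta_k|\sum_{i=0}^2(1-|z_{k+i}|)$ in modulus. These bonds contribute at most
\[
4\Lambda\sum_{i=0}^2\ \sum_{k=p+4}^{n-2}\bigl(1-|z_{k+i}|\bigr)\prod_{j=p+4}^{k-1}|z_j|
\]
to $|\Sigma|$. Fix $i$ and a residue class $k_0<k_1<\cdots$ of $k$ modulo three, and put $t_m=|z_{k_m+i}|$. For $m'<m$ we have $p+4\le k_{m'}+i\le k_m-1$. So the corresponding part of the double sum is at most $\sum_m(1-t_m)t_0\cdots t_{m-1}$, which telescopes and is at most one. There are nine such parts, and the claim follows.

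These bonds therefore have gradient $O(\Lambda N^3)$ in the small variables. Adding the three contributions proves the lemma.
\end{proof}

\end{document}
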